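\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\php}[2]{(#1\not\hookrightarrow #2)}
\newcommand{\id}{\mathsf{id}}
\newcommand{\mfP}{\mathsf{P}}
\newcommand{\mfQ}{\mathsf{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Reductions between finite pigeonhole principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\php{m}{n}$ be the problem of finding a collision of a function from $m$ points to $n$ points. We prove that, with one exception, no two of these problems are strongly Weihrauch equivalent. We then determine the largest $M$ for which $\php{m}{n}$ reduces to $\php{M}{N}$: exactly when $N$ is below a sharp threshold near $\sqrt2\,n$, exactly when $N$ is large, and up to a constant factor when $m$ is large. We also prove that the counting bound of Dzhafarov and Goh for reductions from identity problems is attained whenever $m/n$ is bounded and $n$ is large, with no divisibility conditions.
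\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One way to compare two existence theorems is to ask whether a witness for one can be converted into a witness for the other. Weihrauch reducibility and its variants make this precise; see Brattka, Gherardi, and Pauly \cite{BGP} for a survey. In the strong variant, the conversion must be carried out without looking at the original input. This restriction gives the comparison content even for statements about finite sets.

Dzhafarov and Goh \cite{DG} recently applied this framework to the finite pigeonhole principle, following work of Belanger, Chong, Wang, Wong, and Yang \cite{BCWWY} in reverse mathematics. They showed that reductions between pigeonhole problems encode mutually orthogonal Latin squares and resolvable block designs, and used this to separate a number of these problems. They also raised the question of exactly which reductions hold. That question is the subject of this article.

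We first recall the definitions. A number $m$ is identified with $\{0,\dots,m-1\}$, and $[X]^2$ is the set of two-element subsets of $X$. A \emph{finite problem} has a finite nonempty set of \emph{instances}, each with a finite nonempty set of \emph{solutions}.

\begin{defn}\
\begin{enumerate}
\item For $m>n\geq2$, the instances of $\php{m}{n}$ are the functions $f:m\to n$. The solutions to $f$ are the pairs $\{a,b\}\in[m]^2$ with $f(a)=f(b)$.
\item The instances of $\id_k$ are $1,\dots,k$, and each is its own unique solution.
\item For finite problems $\mfP$ and $\mfQ$, we write $\mfP\leq\mfQ$ if there are maps $\Phi$ and $\Psi$ such that, for every $\mfP$-instance $x$, $\Phi(x)$ is a $\mfQ$-instance and $\Psi$ takes every solution to $\Phi(x)$ to a solution to $x$. The associated strict order and equivalence are written $<$ and $\equiv$.
\end{enumerate}
\end{defn}

\noindent This is strong Weihrauch reducibility, restricted to finite problems. In a reduction $\php{m}{n}\leq\php{M}{N}$ we always take $\Psi$ to be a total map $[M]^2\to[m]^2$, since its values on pairs that solve no $\Phi(f)$ are irrelevant.

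\begin{prop}[{\cite[Propositions 1.4, 1.6, 2.2 and 2.3]{DG}}]\label{prop:DG}
Let $m>n\geq2$.
\begin{enumerate}
\item If $m'\geq m$ and $2\leq n'\leq n$, then $\php{m'}{n'}\leq\php{m}{n}$.
\item $\php{m}{n}\leq\php{m+1}{n+1}$.
\item $\php{n+1}{n}\equiv\id_{\binom{n+1}{2}}$.
\item $\php{m}{n}\leq\id_k$ if and only if $k\geq\binom{n+1}{2}$.
\end{enumerate}
\end{prop}

By (1), the problems with $n$ holes form a descending hierarchy. In \cite{DG}, the step from $m$ to $m+1$ is shown to be strict when $m$ is a power of $n$, when $m=n+1>3$, when $m=2n$, when $m=3n$ with $n$ odd, and in three further small cases (see Proposition 1.5, Corollary 2.19, Theorem 2.20 and Section 5 there). It is also shown that $\php{3}{2}\equiv\php{4}{2}$. We settle all remaining cases.

\begin{thm}\label{thm:strict}
For all $m>n\geq2$ with $(m,n)\neq(3,2)$, we have
\[ \php{m+1}{n}<\php{m}{n}. \]
The only equivalence between two distinct problems of this form is $\php{3}{2}\equiv\php{4}{2}$.
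\end{thm}

We next allow the number of holes to change. By Proposition \ref{prop:DG}(4), a reduction $\php{m}{n}\leq\php{M}{N}$ forces $N\geq n$. There are two more elementary facts. The first is the usual product construction, and the second is the argument of \cite[Proposition 1.5]{DG}.

\begin{prop}\label{prop:basic}
For all $j\geq1$, $\php{m}{n}\leq\php{m^j}{n^j}$. If $\php{m}{n}\leq\php{M}{N}$, then $M\leq N^{\lceil\log_nm\rceil}$.
\end{prop}
\begin{proof}
Apply $f:m\to n$ coordinatewise to $j$-tuples. If two distinct tuples have the same image, then their entries in the first coordinate where they differ form a solution to $f$.

Now let $\ell=\lceil\log_nm\rceil$. The base $n$ digits give $\ell$ functions $m\to n$ with no common solution. Their images under $\Phi$ have no common solution either, so together they inject $M$ into $N^\ell$.
\end{proof}

\begin{defn}
For $m>n\geq2$ and $N\geq n$, let $\mu(m,n,N)$ be the largest $M$ such that $\php{m}{n}\leq\php{M}{N}$.
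\end{defn}

\noindent The reduction holds exactly when $N<M\leq\mu(m,n,N)$, so the question of Dzhafarov and Goh asks for the function $\mu$. The two propositions give
\begin{equation}\label{eq:bounds}
\max\{m+N-n,\ m^{\lfloor\log_nN\rfloor}\}\leq\mu(m,n,N)\leq N^{\lceil\log_nm\rceil}.
\end{equation}
We prove in Section \ref{sec:php} that each of these three bounds describes $\mu$ in some range.

\begin{thm}\label{thm:mu}
Let $m>n\geq2$ and $N\geq n$.
\begin{enumerate}
\item If $\binom{N+2}{2}<2\binom{n+1}{2}$, then $\mu(m,n,N)=m+N-n$. For every other $N$, this formula fails at $m=n+1$.
\item If $N$ is sufficiently large in terms of $m$, then $\mu(m,n,N)=N^{\lceil\log_nm\rceil}$.
\item There is a constant $C_N$, depending only on $N$, such that
\[ m^{\lfloor\log_nN\rfloor}\leq\mu(m,n,N)\leq C_N\,m^{\lfloor\log_nN\rfloor}. \]
\end{enumerate}
\end{thm}

\noindent In particular, the growth exponent of $\mu$ as a function of $m$ is always an integer, and it changes only when $N$ reaches a power of $n$.

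Our last theorem concerns the reductions that correspond to designs.

\begin{defn}
Let $\kappa(m,n)$ be the largest $k$ such that $\id_k\leq\php{m}{n}$. Writing $m=qn+r$ with $0\leq r<n$, let
\[ \beta(m,n)=\left\lfloor\frac{m(m-1)}{q(m-n+r)}\right\rfloor. \]
\end{defn}

\noindent The counting bound of \cite[Lemma 2.8]{DG} says that $\kappa\leq\beta$. When $r=0$ and $q-1$ divides $m-1$, equality is equivalent to the existence of a resolvable design with $m$ points, block size $q$ and index one \cite[Theorem 2.15]{DG}. For fixed $q$ and large $n$, such designs exist by a theorem of Ray-Chaudhuri and Wilson \cite{RW}. We remove both divisibility assumptions.

\begin{thm}\label{thm:id}
For every $C$ there is an $n_0$ such that $\kappa(m,n)=\beta(m,n)$ whenever $n\geq n_0$ and $n<m\leq Cn$. If $n<m\leq2n$, then equality holds for all $n\geq2$.
\end{thm}

The proof, in Sections \ref{sec:id} and \ref{sec:packing}, constructs optimal resolvable packings with blocks of sizes $q$ and $q+1$. Those that cover every pair are class-uniformly resolvable designs in the sense of Lamken, Rees, and Vanstone \cite{LRV}; see \cite{DS,CDRT} for constructions of various families of these. Theorems \ref{thm:mu}(2) and \ref{thm:id} use decomposition theorems of Keevash \cite{K2,K3}.

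We do not determine $\mu$ everywhere. As observed in \cite{DG}, doing so would decide the possible orders of finite affine planes. Section \ref{sec:more} records what remains open, together with the consequences of our results for ordinary Weihrauch reducibility.

\section{Relationships between $\php{m}{n}$ and $\php{M}{N}$}\label{sec:php}

\subsection{When $N$ is close to $n$}

The small separations in \cite[Section 5]{DG} are obtained by counting preimages under $\Psi$. We use such a count to remove one pigeon from each side of a reduction, which allows an induction.

\begin{lem}\label{lem:contract}
Suppose $\php{m}{n}\leq\php{M}{N}$, where $M\geq N+2$ and $\binom M2<2\binom m2$. Then $m\geq n+2$ and $\php{m-1}{n}\leq\php{M-1}{N}$.
\end{lem}
\begin{proof}
Let $\Phi$ and $\Psi$ witness the reduction. Some $e\in[m]^2$ has at most one preimage under $\Psi$. Hence there is $X\subseteq M$ of size $M-1$ such that no pair in $[X]^2$ is mapped to $e$. Let $\pi:m\to m-1$ identify the two points of $e$ and no others. For $f:m-1\to n$ and $p\in[X]^2$, put
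\[ \Phi'(f)=\Phi(f\circ\pi)\restriction X,\qquad \Psi'(p)=\pi(\Psi(p)). \]
Since $\Psi(p)\neq e$, the set $\Psi'(p)$ has two elements. If $p$ is a solution to $\Phi'(f)$, then $f\circ\pi$ is constant on $\Psi(p)$, so $f$ is constant on $\Psi'(p)$. Such a $p$ always exists because $|X|>N$. So no $f:m-1\to n$ is injective, which means that $m\geq n+2$. After identifying $X$ with $M-1$, the maps $\Phi'$ and $\Psi'$ give the desired reduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mu}(1)]
Assume $\binom{N+2}{2}<2\binom{n+1}{2}$, and let $d=N-n+1$. By \eqref{eq:bounds}, it suffices to rule out $\php{m}{n}\leq\php{m+d}{N}$. Suppose $m>n$ is least such that this holds. The ratio
\[ \binom{m+d}{2}\Big/\binom m2=\Big(1+\frac dm\Big)\Big(1+\frac d{m-1}\Big) \]
decreases with $m$, and is less than $2$ at $m=n+1$. Also $m+d\geq N+2$. So Lemma \ref{lem:contract} applies, contradicting the minimality of $m$.

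If instead $\binom{N+2}{2}\geq2\binom{n+1}{2}$, then $\beta(N+2,N)\geq\binom{n+1}{2}$. Proposition \ref{prop:matchings} below gives $\php{n+1}{n}\equiv\id_{\binom{n+1}{2}}\leq\php{N+2}{N}$, so $\mu(n+1,n,N)>N+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
For $n\geq3$, apply Theorem \ref{thm:mu}(1) with $N=n$. For $n=2$, suppose $m\geq4$ is least such that $\php{m}{2}\leq\php{m+1}{2}$. Proposition \ref{prop:basic} shows that $m\neq4$. Since $\binom{m+1}{2}<2\binom m2$, Lemma \ref{lem:contract} contradicts minimality. The last assertion follows because equivalent problems have the same number of holes, by Proposition \ref{prop:DG}(4).
\end{proof}

\subsection{When $N$ is large}

An \emph{orthogonal array} of index one with strength $\ell$, order $N$ and $k$ columns is a list of $k$ functions $N^\ell\to N$, no $\ell$ of which have a common solution. For $\ell=2$ this amounts to $k-2$ mutually orthogonal Latin squares. The following thus extends \cite[Theorem 2.11]{DG} to every strength.

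\begin{prop}\label{prop:OA}
For $k\geq\ell\geq2$ and $N\geq2$, the following are equivalent:
\begin{enumerate}
\item there is an orthogonal array of index one with strength $\ell$, order $N$ and $k$ columns;
\item $\mfP\leq\php{N^\ell}{N}$ for every finite problem $\mfP$ with $k$ instances, any $\ell-1$ of which have a common solution.
\end{enumerate}
\end{prop}
\begin{proof}
Given the array, let $\Phi$ match the instances of $\mfP$ with its columns. Each pair $p$ solves $\Phi(x)$ for at most $\ell-1$ instances $x$. Let $\Psi(p)$ be a common solution to these.

Conversely, consider the problem with instances $1,\dots,k$ in which the solutions to $i$ are the $(\ell-1)$-element subsets of $\{1,\dots,k\}$ containing $i$. Any $\ell-1$ instances have a common solution, but no $\ell$ do. So for any reduction to $\php{N^\ell}{N}$, the functions $\Phi(1),\dots,\Phi(k)$ form the required array.
\end{proof}

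\begin{proof}[Proof of Theorem \ref{thm:mu}(2)]
Let $\ell=\lceil\log_nm\rceil$ and $k=n^m$. By \cite[Theorem 1.7]{K2}, if $N$ is large in terms of $k$, then the complete $k$-partite $\ell$-uniform hypergraph with parts of size $N$ decomposes into cliques having one vertex in each part. There are $N^\ell$ cliques. Sending each clique to its vertex in the $i$th part defines the $i$th column of an array as in Proposition \ref{prop:OA}(1).

The problem $\php{m}{n}$ has $k$ instances, and any $\ell-1$ of them have a common solution because $n^{\ell-1}<m$. So $\mu(m,n,N)\geq N^\ell$, and \eqref{eq:bounds} gives equality.
\end{proof}

\noindent If $N$ is a prime power, then $N\geq n^m$ is large enough. Indeed, following Bush \cite{Bush}, one obtains the array by evaluating the polynomials of degree less than $\ell$ at $k$ distinct field elements.

\subsection{When $m$ is large}

Fix $N\geq n\geq2$, and let $\Phi$ and $\Psi$ witness $\php{m}{n}\leq\php{M}{N}$. Constants in this subsection may depend on $n$ and $N$, but never on $m$, $M$, $\Phi$ or $\Psi$.

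The plan is as follows. Any large $Y\subseteq M$ contains subsets of size at least a constant times $|Y|/m$, each of which behaves like a single point of $m$. For a random $f$, these subsets fall into $n$ groups that must use essentially different holes. Repeating this inside the subsets gains a factor of $n$ in the number of holes for each factor of $m$ in $|Y|$.

Call $S\subseteq M$ \emph{faithful} if there is an injection $a:S\to m$, called a \emph{labeling}, such that $\Psi(\{x,y\})=\{a(x),a(y)\}$ for all distinct $x,y\in S$. The first step is a canonization argument in the style of Erd\H{o}s and Rado \cite{ER}.

\begin{lem}\label{lem:ramsey}
For every $t$ there is an $R$ such that every subset of $M$ of size $R$ has a faithful subset of size $t$.
\end{lem}
\begin{proof}
Let $\psi_0(e)=\min\Psi(e)$ and $\psi_1(e)=\max\Psi(e)$. If $R$ is large, then Ramsey's theorem for triples and quadruples gives a subset $H$ of size $\max\{t+2,N+1,6\}$ such that, for distinct $e,e'\in[H]^2$, the truth of
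\begin{equation}\label{eq:type}
\psi_0(e)=\psi_1(e')
\end{equation}
depends only on the order type of $(e,e')$.

Equation \eqref{eq:type} holds for some $e,e'\in[H]^2$, which are then necessarily distinct. Otherwise, let $f$ be $0$ on $\psi_0([H]^2)$ and $1$ elsewhere. Then $\Psi$ takes no pair in $[H]^2$ to a solution to $f$, although $\Phi(f)$ has a solution in $[H]^2$ because $|H|>N$.

Suppose $e$ and $e'$ are disjoint, or have the same minimum, or have the same maximum. Then there are $e_1,e_2,e_3\in[H]^2$ such that $(e_1,e_2)$, $(e_1,e_3)$ and $(e_2,e_3)$ all have the order type of $(e,e')$. Indeed, numbering six points of $H$ in increasing order, one of the following lists or its reverse will do:
\[ (12,34,56),\quad(14,25,36),\quad(16,25,34),\quad(12,13,14),\quad(14,24,34). \]
This gives $\psi_1(e_2)=\psi_0(e_1)=\psi_1(e_3)=\psi_0(e_2)$, which is impossible.

So the maximum of one of $e,e'$ is the minimum of the other. Hence there is $i<2$ such that $\psi_i(\{x,y\})=\psi_{1-i}(\{y,z\})$ for all $x<y<z$ in $H$. The common value depends on neither $x$ nor $z$; call it $a(y)$. If $x<y$ lie in $H\setminus\{\min H,\max H\}$, then $\psi_i(\{x,y\})=a(y)$ and $\psi_{1-i}(\{x,y\})=a(x)$. In particular $a(x)\neq a(y)$, so this set is faithful.
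\end{proof}

Next we replace the points of a faithful set by large sets. The last paragraph of the proof is a standard extremal argument for finding regular pairs (cf.\ \cite{KS}).

\begin{lem}\label{lem:blowup}
For all $t\geq2$ and $0<\eta<1$ there are $R$ and $c>0$ as follows. For every $Y\subseteq M$ with $|Y|\geq R$, there are distinct $a_1,\dots,a_t<m$ and sets $Z_1,\dots,Z_t\subseteq Y$ such that:
\begin{enumerate}
\item $|Z_i|\geq c|Y|/m$ for all $i$;
\item if $i\neq j$, and $A\subseteq Z_i$ and $B\subseteq Z_j$ satisfy $|A|\geq\eta|Z_i|$ and $|B|\geq\eta|Z_j|$, then $\Psi(\{x,y\})=\{a_i,a_j\}$ for some distinct $x\in A$ and $y\in B$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $R$ from Lemma \ref{lem:ramsey} for $t+2$. Averaging over the $R$-element subsets of $Y$ shows that a proportion at least $1/\binom R{t+2}$ of the $(t+2)$-element subsets of $Y$ are faithful. So for some constant $\delta>0$, at least $4\delta|Y|^{t+2}$ tuples in $Y^{t+2}$ list a faithful set without repetition. The label of the first entry is one of the two elements of the $\Psi$-image of the first two entries. We can therefore fix the first two entries $u,v$, and the label $b$ of $u$, so that the set $E\subseteq Y^t$ of possible continuations has size at least $2\delta|Y|^t$.

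For $a\in m\setminus\{b\}$, let $V_a=\{x\in Y\setminus\{u\}:\Psi(\{u,x\})=\{a,b\}\}$. These sets are disjoint, and an entry of a tuple in $E$ lies in $V_a$ exactly when its label is $a$. Discard those $V_a$ of size less than $\delta|Y|/(tm)$. At most $\delta|Y|^t$ tuples have an entry in a discarded set. Hence some product $V=V_{a_1}\times\dots\times V_{a_t}$ of remaining sets satisfies $|E\cap V|\geq\delta|V|$. The $a_i$ are distinct, and every $(x_1,\dots,x_t)\in E\cap V$ satisfies $\Psi(\{x_i,x_j\})=\{a_i,a_j\}$ for $i\neq j$.

Fix $0<\theta<1$ with $2^{1-\theta}(1-\eta^2)^\theta<1$. Among nonempty products $Z=Z_1\times\dots\times Z_t\subseteq V$, choose one maximizing $\lambda=|E\cap Z|/|Z|^\theta$. Then $|Z|^{1-\theta}\geq\lambda\geq\delta|V|^{1-\theta}$, so
\[ |Z_i|/|V_{a_i}|\geq|Z|/|V|\geq\delta^{1/(1-\theta)}. \]
This gives (1). If $A$ and $B$ violate (2), then $E\cap Z$ is covered by the two products
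\[ Z'=\{x\in Z:x_i\notin A\},\qquad Z''=\{x\in Z:x_i\in A,\ x_j\notin B\}, \]
whose sizes add up to at most $(1-\eta^2)|Z|$. By maximality and concavity,
\[ \lambda|Z|^\theta\leq\lambda(|Z'|^\theta+|Z''|^\theta)\leq\lambda\,2^{1-\theta}(1-\eta^2)^\theta|Z|^\theta, \]
contrary to the choice of $\theta$.
\end{proof}

For a probability distribution $\nu$ on $M$ and a function $f:m\to n$, let $p_f(\nu)$ be the largest $\nu$-measure of a fiber of $\Phi(f)$. Writing $x^+=\max\{x,0\}$, define
\[ D_k(\nu)=\mathbb E\big[(p_f(\nu)-n^{-k})^+\big], \]
where $f:m\to n$ is uniformly random. Note that $D_k$ is a convex function of $\nu$ with values in $[0,1]$, and that $D_0=0$. Let $\nu_Y$ denote the uniform distribution on a nonempty set $Y$.

\begin{lem}\label{lem:spread}
For all $k\geq1$ and $0<\eps<1$ there is $C=C(k,\eps)>0$ such that $D_k(\nu_Y)\leq\eps$ for every $Y\subseteq M$ with $|Y|\geq Cm^{k-1}$.
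\end{lem}
\begin{proof}
We use induction on $k$. Let $\eta=\eps/6$ and $t=\lceil\eta^{-2}\rceil$, and take $R$ and $c$ from Lemma \ref{lem:blowup}. Let $C'=R$ if $k=1$, and $C'=\max\{R,C(k-1,\eta)/c\}$ otherwise.

We first show that every $Y$ with $|Y|\geq C'm^{k-1}$ supports \emph{some} distribution $\nu$ with $D_k(\nu)\leq\eps/2$. Take $a_i$ and $Z_i$ from Lemma \ref{lem:blowup}, and put $\nu_i=\nu_{Z_i}$ and $\nu=\frac1t\sum_i\nu_i$. We have $D_{k-1}(\nu_i)\leq\eta$, trivially if $k=1$ and by induction otherwise.

Let $s_f$ be the largest proportion of $a_1,\dots,a_t$ on which $f$ is constant, so that $s_f\geq1/n$. The values $f(a_i)$ are independent and uniform. So the proportion of them equal to any given number has mean $1/n$ and variance at most $1/(nt)$. Summing these variances gives $\mathbb E[(s_f-1/n)^2]\leq1/t$, and hence $\mathbb E[s_f-1/n]\leq\eta$.

Fix $f$ and a fiber $T$ of $\Phi(f)$, and let $I=\{i:\nu_i(T)\geq\eta\}$. For distinct $i,j\in I$, Lemma \ref{lem:blowup}(2) gives a pair in $[T]^2$ that $\Psi$ maps to $\{a_i,a_j\}$. That pair solves $\Phi(f)$, so $f(a_i)=f(a_j)$. Thus $|I|\leq s_ft$, and
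\[ \nu(T)\leq\eta+\frac1t\sum_{i\in I}p_f(\nu_i)\leq\eta+s_fn^{1-k}+\frac1t\sum_{i=1}^t(p_f(\nu_i)-n^{1-k})^+. \]
The right side does not depend on $T$, and $s_fn^{1-k}\leq n^{-k}+(s_f-1/n)$. It follows that $D_k(\nu)\leq3\eta=\eps/2$.

Now let $C=2C'/\eps$ and suppose $|Y|\geq Cm^{k-1}$. Start with the measure $\nu_Y$. As long as the support of the current measure has at least $C'm^{k-1}$ points, choose a distribution $\nu$ on this support as above, and subtract the largest multiple of $\nu$ that leaves the measure nonnegative. The support shrinks at each step. When the process stops, the remaining mass is at most $C'm^{k-1}/|Y|\leq\eps/2$. So $\nu_Y$ is a convex combination in which weight at least $1-\eps/2$ falls on distributions with $D_k\leq\eps/2$. By convexity, $D_k(\nu_Y)\leq\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mu}(3)]
The lower bound is in \eqref{eq:bounds}. Let $k=\lfloor\log_nN\rfloor+1$, so that $\eps=\frac12(N^{-1}-n^{-k})$ is positive. Every $\Phi(f)$ has at most $N$ fibers, so $p_f(\nu_M)\geq1/N$ and $D_k(\nu_M)\geq2\eps$. Lemma \ref{lem:spread} now gives $M<C(k,\eps)m^{k-1}$. Let $C_N$ be the largest of these constants over $2\leq n\leq N$.
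\end{proof}

\section{Reductions from $\id_k$}\label{sec:id}

By \cite[Lemma 2.5]{DG}, $\id_k\leq\php{m}{n}$ if and only if there are $k$ functions $m\to n$ with pairwise disjoint solution sets. If $m=qn+r$ with $0\leq r<n$, then a function with $r$ fibers of size $q+1$ and $n-r$ fibers of size $q$ has
\[ \tau=r\binom{q+1}{2}+(n-r)\binom q2=\frac{q(m-n+r)}{2} \]
solutions. This is the fewest possible, and $\beta(m,n)=\lfloor\binom m2/\tau\rfloor$. Convexity also gives $\tau\geq m(m/n-1)/2$, so that
\begin{equation}\label{eq:plotkin}
\beta(m,n)\leq\frac{nm}{m-n}.
\end{equation}

\subsection{When $m\leq2n$}

In this range the lower bounds of \cite[Proposition 2.21]{DG} can be replaced by an exact value. All that is needed is the classical fact that edge colorings can be equalized (see McDiarmid \cite{McD}), whose proof we include.

\begin{prop}\label{prop:matchings}
If $2\leq n<m\leq2n$, then $\kappa(m,n)=\beta(m,n)$.
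\end{prop}
\begin{proof}
Here $\tau=m-n\leq\lfloor m/2\rfloor$. So $k=\beta(m,n)$ is at least $m-1$ if $m$ is even, and at least $m$ if $m$ is odd. That is, $k$ is at least the chromatic index of $K_m$. Partition the edges of $K_m$ into $k$ possibly empty matchings, minimizing the sum of the squares of their sizes. If two sizes differed by at least $2$, the union of these two matchings would have a path component with more edges from the larger one. Exchanging the matchings along this path would decrease the sum. Hence each matching has at least $\lfloor\binom m2/k\rfloor\geq m-n$ edges. Finally, any matching with $m-n$ edges is the solution set of a function $m\to n$.
\end{proof}

\subsection{When $m\geq2n$}

The next proposition is proved in Section \ref{sec:packing}. Applying it to each $q$ with $2\leq q\leq C$ completes the proof of Theorem \ref{thm:id}.

\begin{prop}\label{prop:packing}
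Fix $q\geq2$. If $n$ is sufficiently large and $qn\leq m<(q+1)n$, then $\kappa(m,n)=\beta(m,n)$.
\end{prop}

Theorem \ref{thm:id} can also be stated with no hypothesis on $m$.

\begin{cor}\label{cor:plotkin}
Let $\eps>0$ and let $n$ be sufficiently large. For all $k\geq(1+\eps)n$ and all $m>n$, we have $\id_k\leq\php{m}{n}$ if and only if $k\leq\beta(m,n)$.
\end{cor}
\begin{proof}
If $k\leq\beta(m,n)$, then \eqref{eq:plotkin} gives $m\leq(1+1/\eps)n$, so Theorem \ref{thm:id} applies. The converse is the counting bound.
\end{proof}

\noindent By Proposition \ref{prop:DG}(3), this determines $\mu(n+1,n,N)$ whenever $n$ is large and $n\leq N\leq(1-\eps)\binom{n+1}{2}$.

For $m>n^2$ we have $\kappa(m,n)=1$ \cite[Proposition 2.6]{DG}. In almost all of the remaining range, the counting bound is asymptotically correct.

\begin{cor}
Fix $\eps>0$. As $n\to\infty$, we have $\kappa(m,n)=(1-o(1))\beta(m,n)$, uniformly for $n<m\leq(1-\eps)n^2$.
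\end{cor}
\begin{proof}
Fix $C>1$. Theorem \ref{thm:id} handles $m\leq Cn$. For $m>Cn$, \eqref{eq:plotkin} gives $\beta(m,n)\leq Cn/(C-1)$. By the prime number theorem, the largest prime $p\leq n$ is $(1-o(1))n$, so $p^2\geq m$ for large $n$. The parallel classes of the affine plane of order $p$ give $\id_{p+1}\leq\php{p^2}{p}\leq\php{m}{n}$. Thus $\kappa/\beta\geq1-1/C-o(1)$, and $C$ was arbitrary.
\end{proof}

\section{Packing partitions}\label{sec:packing}

In this section we prove Proposition \ref{prop:packing}. As in Keevash's treatment of resolvable designs \cite{K2,K3}, each function to be constructed is represented by an extra vertex. His theorem deals with one block size at a time. Our task is to divide the available edges between the two sizes so that its hypotheses hold.

Graphs in this section have vertex set $V\cup W$, where $V$ and $W$ are disjoint, and have no edges inside $W$. We write $d_G(x,X)$ for the number of neighbors of $x$ in $X$.

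\begin{defn}\
\begin{enumerate}
\item An \emph{$s$-block} is a clique with $s$ vertices in $V$ and one vertex in $W$.
\item A graph is \emph{$(\xi,h)$-typical with densities $(p,p')$} if the following holds for every set $S$ of at most $h$ vertices. The proportion of $V$ adjacent to all of $S$ is within $\xi$ of $p^{|S\cap V|}(p')^{|S\cap W|}$. Moreover, if $S\subseteq V$, then the proportion of $W$ adjacent to all of $S$ is within $\xi$ of $(p')^{|S|}$.
\end{enumerate}
\end{defn}

\begin{thm}[{Keevash \cite[Theorem 3.2]{K3}, a case of \cite[Theorem 7.8]{K2}}]\label{thm:keevash}
For every $s\geq2$ there is an $h$ such that for every $d>0$ there are $\xi>0$ and $m_0$ as follows. Suppose $|V|\geq m_0$ and $|V|/(2s)\leq|W|\leq|V|$. Let $G$ be $(\xi,h)$-typical with both densities at least $d$. Suppose that $d_G(v,V)=(s-1)d_G(v,W)$ for all $v\in V$, and that $s$ divides $d_G(w,V)$ for all $w\in W$. Then $G$ is an edge-disjoint union of $s$-blocks.
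\end{thm}

\noindent This is the cited theorem for $H=K_{s+1}$, with its vertices partitioned into parts of sizes $s$ and $1$. The remaining divisibility condition there is that the numbers of edges inside $V$ and between $V$ and $W$ form an integer multiple of $(\binom s2,s)$. This follows by summing the degree conditions. Typicality is defined there using the actual densities and relative errors, which follows from our version when $\xi$ is small and $|V|$ is large.

\begin{proof}[Proof of Proposition \ref{prop:packing}]
Throughout, $n$ is large and implicit constants depend only on $q$. Write $m=qn+r$ and $k=\beta(m,n)$. Put $n_{q+1}=r$ and $n_q=n-r$, and let $\rho_s=sn_s/m$ for $s\in\{q,q+1\}$. Write $\rho=\rho_{q+1}$, so that $\rho_q=1-\rho$. Then $2\tau=m(q-1+\rho)$, whence
\[ k=\left\lfloor\frac{m-1}{q-1+\rho}\right\rfloor\qquad\text{and}\qquad\frac m{2q}\leq k\leq m. \]
Take $|V|=m$ and $|W|=k$.

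We first decide which pairs will go unused. Let $L$ be a graph on $V$ with $\binom m2-k\tau$ edges whose degrees differ by at most one. (Any graph with this many edges that minimizes the sum of the squared degrees will do.) Its average degree is $m-1-k(q-1+\rho)<q$, so its maximum degree is at most $q$. Let $\Gamma$ consist of all pairs inside $V$ that are not in $L$, and all pairs between $V$ and $W$.

Next we decide how often each $v\in V$ will lie in a fiber of each size. Put
\[ b_{q+1}(v)=d_\Gamma(v,V)-k(q-1),\qquad b_q(v)=k-b_{q+1}(v). \]
The integers $b_s(v)$ have average $\rho_sk$ and differ by at most one. So each is $\lfloor\rho_sk\rfloor$ or $\lceil\rho_sk\rceil$. Call $G\subseteq\Gamma$ \emph{$s$-exact} if, for all $v\in V$ and $w\in W$,
\[ d_G(v,V)=(s-1)b_s(v),\qquad d_G(v,W)=b_s(v),\qquad d_G(w,V)=sn_s. \]
Such a graph satisfies the degree conditions of Theorem \ref{thm:keevash}. Since $qb_{q+1}(v)+(q-1)b_q(v)=d_\Gamma(v,V)$, a graph $G$ is exact for one of the two sizes if and only if $\Gamma\setminus G$ is exact for the other.

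It suffices to partition $\Gamma$ into a $q$-exact graph and a $(q+1)$-exact graph, each of which decomposes into blocks of the corresponding size. For then the blocks containing a given $w\in W$ partition $V$ into $n_q+n_{q+1}=n$ sets, and so define a function $m\to n$. No pair lies in two blocks, so these $k$ functions have disjoint solution sets.

Fix $h\geq1$ that works in Theorem \ref{thm:keevash} for both sizes, and $\xi_1$ that works for both sizes when $d=1$. Let $\gamma>0$ be sufficiently small in terms of $q$, $h$ and $\xi_1$.

\medskip
\emph{Case 1: $\rho_s\leq\gamma$ for some $s\in\{q,q+1\}$.}
We place the $s$-blocks directly, using an exchange argument of the kind used by Sauer and Spencer \cite{SS}. If $n_s=0$, let $G$ be the empty graph, which is $s$-exact. Otherwise $\rho_sk\geq sk/m\geq1/2$. So $b=\lceil\rho_sk\rceil$ satisfies
\[ b\leq2\rho_sk\leq2\gamma m,\qquad n_s\leq2b,\qquad kn_s\geq\frac{bm}{2s}. \]

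Consider lists of $kn_s$ many $s$-blocks, not necessarily distinct or contained in $\Gamma$, in which each $v\in V$ occurs $b_s(v)$ times and each $w\in W$ occurs $n_s$ times. Such lists exist. To see this, order $V$ by nonincreasing $b_s$, and run through it cyclically for $skn_s=\sum_vb_s(v)$ steps. Cut the resulting sequence into runs of length $s$, and assign $n_s$ runs to each $w$.

Choose such a list covering as many edges of $\Gamma$ as possible. Suppose some edge of a block $Q$ lies in $L$ or in another block of the list, and let $v\in V$ be an endpoint of this edge. Let $U\supseteq Q$ be the set of vertices that share a block or an edge of $L$ with a vertex of $Q$. Each vertex lies in at most $2b$ blocks, so $|U|=O(b)$, and only $O(b^2)$ blocks meet $U$. Since $b\leq2\gamma m$ and there are at least $bm/(2s)$ blocks, some block $Q'$ misses $U$.

Exchange $v$ with a vertex of $Q'\cap V$ in these two blocks. This preserves the number of occurrences of every vertex. It covers $2s$ edges of $\Gamma$ that were not covered before, and uncovers at most $2s-1$, contradicting the choice of the list. So the blocks are edge-disjoint and contained in $\Gamma$, and their union $G$ is $s$-exact.

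Whether or not $n_s=0$, the maximum degree of $G$ is at most $4s\gamma m$. As $\gamma$ is small, $\Gamma\setminus G$ is $(\xi_1,h)$-typical with densities $(1,1)$. By Theorem \ref{thm:keevash}, it decomposes into blocks of the other size.

\medskip
\emph{Case 2: $\gamma<\rho<1-\gamma$.}
Let $p=q\rho/(q-1+\rho)$. Each of $p$, $1-p$, $\rho$ and $1-\rho$ is at least $\gamma/2$. The three degrees required of a $(q+1)$-exact graph are $pm+O(1)$, $\rho k+O(1)$ and $\rho m$, respectively. The required numbers of edges are $kr\binom{q+1}{2}$ inside $V$, and $kr(q+1)$ between $V$ and $W$.

Choose $G\subseteq\Gamma$ by including edges independently, with probability $p$ inside $V$ and probability $\rho$ between $V$ and $W$. By the Chernoff bound and a union bound over polynomially many events, we may fix an outcome with the following properties.
\begin{enumerate}
\item[(a)] $G$ and $\Gamma\setminus G$ are $(m^{-1/3},h)$-typical with densities $(p,\rho)$ and $(1-p,1-\rho)$, respectively. In particular, all degrees are within $O(m^{2/3})$ of the required values.
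\item[(b)] Both edge counts are within $O(m^{4/3})$ of the required values.
\item[(c)] If $(X',X)$ is one of $(V,V)$, $(V,W)$, $(W,V)$, and $u,v\in X'$ are distinct, then there are $\Omega(m)$ vertices $x\in X$ with $ux\in G$ and $vx\in\Gamma\setminus G$.
\end{enumerate}

We modify $G$ to make it exact. First correct the two edge counts by adding or deleting $O(m^{4/3})$ edges of $\Gamma$, one at a time, avoiding vertices at which $m^{2/3}$ changes have already been made. There are only $O(m^{2/3})$ such vertices, and $\Omega(m^2)$ edges of each kind to choose from, so this is possible. Afterwards, all degree errors are still $O(m^{2/3})$. Moreover, for each $(X',X)$ in (c), the errors in $d_G(u,X)$ sum to zero over $u\in X'$.

While some error is nonzero, choose $(X',X)$ and $u,v\in X'$ such that $d_G(u,X)$ is too large and $d_G(v,X)$ is too small. Choose a \emph{pivot} $x\in X$, with $ux\in G$ and $vx\in\Gamma\setminus G$, that has been a pivot fewer than $m^{3/4}$ times. Replace $ux$ by $vx$. This reduces the absolute errors at $u$ and $v$ by one and changes no other degree. So there are $O(m^{5/3})$ steps in all, and each vertex plays the role of $u$ or $v$ only $O(m^{2/3})$ times. At every stage, therefore, $O(m^{3/4})$ pairs have been changed at each vertex, and $O(m^{11/12})$ vertices have been pivots too often. By (c), a pivot is always available.

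The final graph $G$ is $(q+1)$-exact. By (a), both $G$ and $\Gamma\setminus G$ are $(O(m^{-1/4}),h)$-typical with the same densities as before. Theorem \ref{thm:keevash}, with $d=\gamma/2$, decomposes $G$ into $(q+1)$-blocks and $\Gamma\setminus G$ into $q$-blocks.
\end{proof}

\section{Jumps and remaining cases}\label{sec:more}

The \emph{jump} $\php{m}{n}'$ takes as input a convergent sequence of functions $m\to n$, and asks for a solution to its limit. The jump of $\id_k$ is written $\mathsf{lim}_k$. By \cite[Theorem 3.4]{DG}, $\php{m}{n}'$ is Weihrauch reducible to $\php{M}{N}'$ if and only if $\php{m}{n}\leq\php{M}{N}$, and $\mathsf{lim}_k$ is Weihrauch reducible to $\php{m}{n}'$ if and only if $\id_k\leq\php{m}{n}$. So Theorems \ref{thm:strict}, \ref{thm:mu} and \ref{thm:id} all transfer to the jumps. In particular:

\begin{cor}
The problems $\php{m}{n}'$ have pairwise distinct Weihrauch degrees, except that $\php{3}{2}'$ and $\php{4}{2}'$ are equivalent.
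\end{cor}

Some largeness assumption is needed in Theorems \ref{thm:mu}(2) and \ref{thm:id}. There are no two orthogonal Latin squares of order $6$, so $\kappa(36,6)=3$ by \cite[Theorem 2.11]{DG}, whereas $\beta(36,6)=7$. For the same reason $\mu(4,3,6)<36$. The values of $\mu$ that we leave undetermined include the classical existence problems. For example, $\mu(7,6,20)=400$ if and only if there is an affine plane of order $20$, by Proposition \ref{prop:DG}(3) and \cite[Theorem 2.12]{DG}.

We also do not know the best constant in Theorem \ref{thm:mu}(3). It cannot always be taken to be $1$, even asymptotically.

\begin{prop}
For all $m\geq3$, $\php{m}{2}\leq\php{3m-3}{3}$.
\end{prop}
\begin{proof}
Given $f:m\to2$, define $g:\mathbb Z_3\times\{1,\dots,m-1\}\to\mathbb Z_3$ by $g(i,x)=i$ if $f(x)=f(0)$, and $g(i,x)=i-1$ otherwise. A solution of the form $\{(i,x),(i,y)\}$ yields the solution $\{x,y\}$ to $f$. Every other solution can be written uniquely as $\{(i,x),(i+1,y)\}$. The common value of $g$ on this pair must be $i$, so $\{0,x\}$ is a solution to $f$.
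\end{proof}

When $N=n^j$, it is natural to ask whether $\mu(m,n,n^j)=m^j$ for all sufficiently large $m$. This equality holds for $j=1$ and $m\geq4$ by Theorem \ref{thm:strict}, and whenever $m$ is a power of $n$ by \eqref{eq:bounds}. We leave the general case open.

\end{document}
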